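# Poltoratski's theorem on the polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be any inner function on $\mathbb D^d$. We prove that every function in the model space $H^2\ominus\phi H^2$ has nontangential limits almost everywhere with respect to every Clark measure of $\phi$, and that the Clark embedding is the boundary value map. The approach is unrestricted for $d=2$ and restricted for $d\ge3$. This follows from a weak $(2,2)$ maximal inequality, with a constant independent of $\phi$, which holds in all de Branges–Rovnyak spaces. We also show that the Clark embedding is unitary exactly when the marginals of the Clark measure are absolutely continuous, and we find the Taylor spectrum of the resulting Clark unitaries.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on a torus and let $k_w(z)=\prod_j(1-\bar w_jz_j)^{-1}$. For a measure $\nu$ on $\mathbb T^d$, let $\mathsf P\nu$ be its Poisson integral and $\mathsf C\nu(z)=\int\overline{k_z}\,d\nu$ its Cauchy integral.

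For a holomorphic $b:\mathbb D^d\to\mathbb D$ and $\alpha\in\mathbb T$, the *Clark measure* $\sigma_\alpha$ is defined by
$$\mathsf P\sigma_\alpha=\frac{1-|b|^2}{|\alpha-b|^2}.$$
Every nonzero positive measure with pluriharmonic Poisson integral arises in this way.

Let $\mathcal H(b)$ be the space with reproducing kernels $k^b_w=(1-\overline{b(w)}b)k_w$. If $b=\phi$ is inner, then $\mathcal H(b)$ is the model space $K_\phi=H^2\ominus\phi H^2$, and $\sigma_\alpha$ is singular. By Doubtsov's kernel identity [D], the formula
$$J_\alpha k^b_w=(1-\alpha\overline{b(w)})k_w$$
defines an isometry $J_\alpha:\mathcal H(b)\to L^2(\sigma_\alpha)$. Its range is the closure $H^2(\sigma_\alpha)$ of the holomorphic polynomials, and $J_\alpha^*f=(1-\bar\alpha b)\,\mathsf C(f\sigma_\alpha)$.

### Previous results

For inner functions of one variable, the theory rests on two theorems. Clark [Cl] proved that $J_\alpha$ is unitary. Poltoratski [P1] proved that every $F\in K_\phi$ has nontangential limit $J_\alpha F$ at $\sigma_\alpha$-almost every point, and later proved a weak $(2,2)$ maximal inequality [P2]. For $d\ge2$, the best results I know are the following.

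* **Boundary values.** Bickel, Cima and Sola [BCS] proved the analogue of Poltoratski's theorem for rational inner functions of bidegree $(n,1)$. Aleksandrov and Doubtsov [AD] obtained radial limits for general $\phi$ by slicing, but only on the small model space $\{F\in H^2:\phi\bar F\in H^2_0\}$. For $\phi=z_1z_2$ that space is spanned by $1,z_1,z_2$, whereas $K_\phi$ is infinite-dimensional.
* **Unitarity.** Doubtsov [D] showed that $J_\alpha$ need not be onto. Surjectivity was characterized for rational inner functions in [ABBCS] for $d=2$, and by Calzi [Ca] for all $d$.
* **Clark unitaries.** Arora, Bickel, Liaw and Sola [ABLS] constructed these on the bidisc, assuming surjectivity and a boundedness condition. They found the Taylor spectrum for rational inner functions and generic $\alpha$.

### New results

For $\Lambda>1$ and $\zeta\in\mathbb T^d$, let $\Gamma_\Lambda(\zeta)$ be the set of $z\in\mathbb D^d$ with $|z_j-\zeta_j|<\Lambda(1-|z_j|)$ for all $j$. When $d\ge3$ we also require $1-|z_j|<\Lambda(1-|z_k|)$ for all $j,k$. When $d=2$ there is no such restriction. A *nontangential limit* is a limit within every $\Gamma_\Lambda(\zeta)$. In particular, it is a radial limit.

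**Theorem A.** *Let $d\ge2$, let $b:\mathbb D^d\to\mathbb D$ be holomorphic, and let $\alpha\in\mathbb T$. For all $F\in\mathcal H(b)$ and $\lambda>0$,*
$$\sigma_\alpha\Big\{\zeta:\sup_{\Gamma_\Lambda(\zeta)}|F|>\lambda\Big\}\le \frac{C(d,\Lambda)}{\lambda^2}\,\|F\|^2_{\mathcal H(b)}.\tag{1}$$
*The function $F$ has a nontangential limit $\sigma_\alpha$-a.e. This limit equals $J_\alpha F$ almost everywhere for the singular part of $\sigma_\alpha$. In particular, for every inner $\phi$ and every $\alpha$, the Clark embedding of $K_\phi$ is the boundary value map.*

The function $\mathsf C\sigma_\alpha-(1-\bar\alpha b)^{-1}$ is constant. So Theorem A also gives the following. For every nonzero positive pluriharmonic measure $\sigma$ and every $f\in L^2(\sigma)$, the normalized Cauchy transform $\mathsf C(f\sigma)/\mathsf C\sigma$ converges nontangentially, a.e. for the singular part of $\sigma$, to the projection of $f$ onto $H^2(\sigma)$.

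For inner $\phi$, the *Clark operators* $U_j=J_\alpha^*M_{\zeta_j}J_\alpha$ are commuting isometries of $K_\phi$. They are the perturbations of the compressed shifts studied in [ABLS]. Let $\sigma_\alpha^{(j)}$ be the image of $\sigma_\alpha$ on $\mathbb T^{d-1}$ under deletion of the $j$-th coordinate.

**Theorem B.** *Let $\phi$ be any nonconstant inner function on $\mathbb D^d$. Then $U_j$ is unitary if and only if $\sigma^{(j)}_\alpha\ll m$, and $J_\alpha$ is unitary if and only if this holds for all $j$. In that case the Taylor spectrum of $(U_1,\dots,U_d)$ is the closure of $\{\zeta:\lim_{r\to1}\phi(r\zeta)=\alpha\}$.*

Theorem A is the main result. I do not settle unrestricted approach for $d\ge3$, or $L^1$ data.

The proof splits $F$ into $d$ pieces, each of which lies slicewise in a one-variable space. The set where a piece is large has small capacity, in a sense defined below. The main work is a two-parameter maximal theorem for this capacity (Theorem C).

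Several ingredients have known sources. The splitting is a form of the Ball–Sadosky–Vinnikov decomposition [BSV]. The Schur complement in Lemma 2 is modelled on the proof of Poltoratski's theorem by Jakšić and Last [JL]. Peak functions built from conformal martingales go back to Varopoulos [V]. The selection arguments are in the spirit of Córdoba and Fefferman [CF].

Constants in $\lesssim$ depend at most on $d$ and $\Lambda$.

## 2. Two random walks and a capacity

Replacing $b$ by $\bar\alpha b$, we assume $\alpha=1$ and write $\sigma=\sigma_1$, $J=J_1$. Put
$$h=\frac2{1-b},\qquad u=\operatorname{Re}h=\mathsf P\mu\ge1,\qquad \mu=\sigma+m .$$
Points are written $(z,w)\in\mathbb D\times\mathbb D^{d-1}$.

A *Herglotz function* is a holomorphic function with positive real part. Let $\Delta(a)$ be the closed disc with centre $a\in\mathbb D$ and radius $(1-|a|)/2$. We use Harnack's inequality in this form.

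**(H)** On $\Delta(a)$, a positive harmonic function on $\mathbb D$ differs from its value at $a$ by at most a factor $3$. So does the modulus of a Herglotz function.

**The horizontal walk.** Let $\beta$ be Brownian motion started at $0$ and killed on $\mathbb T$, with filtration $(\mathcal B_v)$. A stopping time equals $\infty$ if it does not occur before the exit. Let $T_0=0$, put $z_s=\beta_{T_s}$, and let $T_{s+1}$ be the next exit time from $\Delta(z_s)$. Then $z_s\to x$, where $x$ is uniform on $\mathbb T$.

**The vertical walk.** Take $d-1$ further independent copies of the walk $(z_s)$. At each time $t$, advance by one step the copy of smallest modulus, breaking ties by index. This gives a Markov chain $w_t\in\mathbb D^{d-1}$ with filtration $(\mathcal G_t)$. Every copy is advanced infinitely often, so $w_t\to y$, where $y$ is uniform on $\mathbb T^{d-1}$.

For $s,t\le\infty$, let $\mathbb E_{s,t}$ and $\mathbb P_{s,t}$ denote conditioning on $\mathcal F_{s,t}=\mathcal B_{T_s}\otimes\mathcal G_t$. By independence these conditional expectations commute. Functions harmonic in each variable give martingales in each index. For Borel $X\subset\mathbb T^d$,
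$$\mathbb P_{s,t}\big((x,y)\in X\big)=\mathsf P1_X(z_s,w_t).$$

Write $h_{s,t}=h(z_s,w_t)$, $u_{s,t}=\operatorname{Re}h_{s,t}$ and $h_\infty=h(x,y)$. When $t=\infty$ we use the slice $h(\cdot,y)$, which is Herglotz for a.e. $y$. We also write $\mathbb E[Y;A]=\mathbb E[Y1_A]$.

For $a>0$, the functions $\operatorname{Re}\frac h{a+h}$ and $\operatorname{Re}\frac a{a+h}$ give bounded positive martingales. They are at least $\frac12$ where $|h|\ge a$ and where $|h|\le a$, respectively. Hence
$$\mathbb P_{s,t}(|h_\infty|\ge a)\le \frac{2|h_{s,t}|}a,\qquad \mathbb P_{s,t}(|h_\infty|\le a)\le\frac{2a}{|h_{s,t}|}.\tag{K}$$
The same bounds hold for any Herglotz function, any starting point, and any two ordered stopping times of either process.

Applying Doob's $L^2$ inequality in each index gives, for every event $A$,
$$\mathbb P\Big(\sup_{s,t}\mathbb P_{s,t}(A)\ge\varepsilon\Big)\le16\,\varepsilon^{-2}\,\mathbb P(A).\tag{M}$$

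A *barrier* is a measurable function $\rho$ of $(\beta,y)$, with values in $\{0,1,\dots,\infty\}$, which for each $y$ is a stopping time for $(\mathcal B_{T_s})_s$. Its *cost* is
$$\eta(\rho)=\mathbb E\big[\,|h_{\rho,\infty}|\,;\rho<\infty\big].$$
For Borel $X\subset\mathbb T^d$, let $\operatorname{cap}X$ be the infimum of the costs of barriers that are a.s. finite on $\{(x,y)\in X\}$. The cost of a minimum of barriers is at most the sum of their costs.

**Theorem C.** *For Borel $X\subset\mathbb T^d$ and $0<c<1$,*
$$\mu\Big\{\zeta:\sup_{\Gamma_\Lambda(\zeta)}\mathsf P1_X>c\Big\}\lesssim c^{-10}\operatorname{cap}X .$$

The same statement holds with any other coordinate as the horizontal one.

## 3. Theorem C implies Theorem A

The first two lemmas concern one variable.

**Lemma 1.** *Let $h,k$ be Herglotz functions on $\mathbb D$. There is a stopping time $\tau$ that is finite whenever $\beta$ meets $\{|k|>|h|\}$ and satisfies $\mathbb E[|h(\beta_\tau)|;\tau<\infty]\lesssim|k(0)|$.*

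*Proof.* If $|k(0)|\ge|h(0)|/8$, take $\tau=0$. Otherwise put $u=\operatorname{Re}h$ and $v=\operatorname{Re}k$. Let $\tau_1$ be the first time that $4v\ge u$ or $|k|\ge|h|/2$. Where $4v\le u$, put $g_\pm=h\pm4k$ and, using principal square roots,
$$V=\operatorname{Re}\big(\sqrt{g_+}\sqrt{g_-}-h+5k\big).$$
We have the identity
$$\big(\operatorname{Re}\sqrt{g_+}\sqrt{g_-}\big)^2=u^2-16v^2+|g_+g_-|\sin^2\tfrac12(\arg g_+-\arg g_-).$$
Hence $V\ge\sqrt{u^2-16v^2}-u+5v\ge0$.

Suppose $|k|=|h|/2$ and $V=0$. Then $g_\pm\ne0$ have equal arguments, so $8|k|=|g_+-g_-|\le|g_++g_-|=2|h|$, which is false. By compactness and homogeneity, $V\gtrsim|h|$ whenever $|k|=|h|/2$ and $0\le 4v\le u$.

If $|k|=|h|/2$ at time $\tau_1$, put $\tau=\tau_1$. This case requires $\tau_1>0$. Then $V(\beta)$ is a nonnegative local martingale up to $\tau_1$, so this case contributes $\lesssim V(0)\lesssim|k(0)|$.

In the other case, denote values at $\tau_1$ by a subscript $1$. Then $u_1\le4v_1$ and $|k_1|<|h_1|/2$. Let $\tau$ be the first later time that $|h-h_1|$ or $|k-k_1|$ reaches $|h_1|/8$. Until then, $|k|<|h|\le\frac98|h_1|$. Apply (K) to $h-i\operatorname{Im}h_1$ and $k-i\operatorname{Im}k_1$. The conditional probability of $\tau<\infty$ is $\lesssim(u_1+v_1)/|h_1|$. So this case contributes $\lesssim\mathbb E[v_1;\tau_1<\infty]\le v(0)$. ∎

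**Lemma 2.** *Let $d=1$ and $F\in\mathcal H(b)$. There are positive measures $\nu_1,\dots,\nu_8$ of total mass $\lesssim\|F\|^2_{\mathcal H(b)}$ such that $|F|^2|h|\le\sum_r|\mathsf C\nu_r|$ on $\mathbb D$.*

*Proof.* Write $F=2\mathsf C(f\sigma)/h$ with $f=JF$. Let $\mathsf H\nu=\nu(\mathbb T)+2z\,\mathsf C(\bar\zeta\nu)$ be the Herglotz integral of $\nu$.

Suppose first that $f=\bar\zeta\bar f$. Then
$$\begin{pmatrix}h&2\mathsf C(f\sigma)\\2z\,\mathsf C(f\sigma)&\mathsf H(|f|^2\sigma)\end{pmatrix}
\quad\text{has Hermitian part}\quad
\begin{pmatrix}1+\mathsf P\sigma&\mathsf P(f\sigma)\\ \mathsf P(\bar f\sigma)&\mathsf P(|f|^2\sigma)\end{pmatrix}\ge0 .$$
So its Schur complement $\mathsf H(|f|^2\sigma)-zF^2h$ has nonnegative real part. It therefore equals $\mathsf H\nu$ for a positive measure $\nu$ of mass $\|f\|^2$. Thus
$$F^2h=2\,\mathsf C\big(\bar\zeta(|f|^2\sigma-\nu)\big).$$
Split this measure into four positive parts.

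In general, write $f=f_1+if_2$ with $f_j=\bar\zeta\bar f_j$ and $\|f_j\|\le\|f\|$, and apply the above to $f_1$ and $f_2$. ∎

**Lemma 3.** *Let $d\ge2$ and $F\in\mathcal H(b)$. Then $F=F_1+\dots+F_d$ on $\mathbb T^d$, where almost every slice $F_{j,y}$ of $F_j$ in the $j$-th variable lies in the one-variable space of the corresponding slice $b_{j,y}$, and*
$$\sum_j\int_{\mathbb T^{d-1}}\|F_{j,y}\|^2_{\mathcal H(b_{j,y})}\,dm(y)\le\|F\|^2_{\mathcal H(b)}.$$
*If $b_{j,y}$ is a unimodular constant, its space is $\{0\}$.*

*Proof.* On $L^2(\mathbb T^d)$ put $D(R)=R-M_bRM_b^*$. If $R$ is the orthogonal projection onto an $M_b$-invariant subspace, then $D(R)\ge0$. If $R,R'$ are commuting projections of this kind, then $R+R'-RR'$ is another one. Hence $D(RR')\le D(R)+D(R')$.

Let $P_j$ be the Riesz projection in the $j$-th variable. By induction,
$$D(P_1\cdots P_d)\le\sum_jD(P_j).$$
The space $\mathcal H(b)$ is the range of $D(P_1\cdots P_d)^{1/2}$, with the range norm. By Douglas' factorization lemma, $F=\sum_jD(P_j)^{1/2}g_j$ with $\sum\|g_j\|_2^2\le\|F\|^2_{\mathcal H(b)}$. Finally, $D(P_j)$ acts on each slice as the corresponding one-variable operator for $b_{j,y}$. ∎

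*Proof of Theorem A.* Apply Lemma 2 to the slices of $F_1$. The measures can be chosen measurably in $y$ by the Arsenin–Kunugui selection theorem, since the admissible choices form a Borel set with nonempty weak-* compact sections.

For each $y$ and each nonzero $\nu_r$, apply Lemma 1 to $h(\cdot,y)$ and $k=8\lambda^{-2}\mathsf C\nu_r$. Round each stopping time up to the next $T_s$. By (H), this costs at most a factor $9$. The minimum of the resulting barriers is a.s. finite when $|F_1(x,y)|>\lambda$, because $F_1(\beta_v,y)\to F_1(x,y)$. Thus
$$\operatorname{cap}\{|F_1|>\lambda\}\lesssim\lambda^{-2}\|F\|^2_{\mathcal H(b)}.$$
The same holds for $F_j$, with the $j$-th coordinate horizontal.

Put $X_{j,k}=\{|F_j|>e^k\}$ for $k\ge0$. Since $F\in H^2$, we have on $\mathbb D^d$
$$\log(|F|/d)\le\mathsf P\big[\log^+(|F|/d)\big]\le\sum_{j,k}\mathsf P1_{X_{j,k}}.$$
By Theorem C, outside a set of $\zeta$ of $\mu$-measure $\lesssim\sum_k(k+2)^{20}e^{-2k}\|F\|^2_{\mathcal H(b)}$, we have $\mathsf P1_{X_{j,k}}\le(k+2)^{-2}$ on $\Gamma_\Lambda(\zeta)$ for all $j,k$. For such $\zeta$, we get $|F|\le de^d$ on $\Gamma_\Lambda(\zeta)$. Homogeneity gives (1).

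Next we show that $b\to1$ nontangentially a.e. for the singular part $\sigma_{\rm s}$. Fix $\lambda$ and an open set $O$ carrying $\sigma_{\rm s}$. Put $X=O\cap\{|h|<4\lambda\}$. Stop at the first $s$ with $|h_{s,\infty}|<4\lambda$ and $\mathbb P_{s,\infty}((x,y)\in O)>\frac12$. This barrier shows that $\operatorname{cap}X\le8\lambda m(O)$.

Suppose $\zeta\in O$ and $\liminf|h|<\lambda$ at $\zeta$ within $\Gamma_\Lambda(\zeta)$. By (K) and the fact that $\mathsf P1_O\to1$ at $\zeta$, we have $\sup_{\Gamma_\Lambda(\zeta)}\mathsf P1_X>\frac14$. By Theorem C, such points have $\sigma_{\rm s}$-measure $\lesssim\lambda m(O)$. Since $m(O)$ can be arbitrarily small, $|h|\to\infty$, and hence $b\to1$, at $\sigma_{\rm s}$-a.e. point.

It follows that $k_w^b\to Jk^b_w$ nontangentially $\sigma_{\rm s}$-a.e. The kernels span a dense subspace and $J$ is an isometry. So (1) extends this convergence to every $F\in\mathcal H(b)$. For the absolutely continuous part of $\sigma$, limits exist by Fatou's theorem for $H^2(\mathbb D^d)$. ∎

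## 4. Proof of Theorem C

### 4.1. Reduction to the walks

Fix a horizon $n$. A *node* is a pair $(s,t)\in\{0,\dots,n\}^2$. Define the measure $\mathbb Q=u_{n,n}\mathbb P$. Then $\mathbb Q(A)=\mathbb E[u_{s,t};A]$ for $A\in\mathcal F_{s,t}$.

**Proposition 4.** *Let $\rho$ be a barrier of cost $\eta$, let $S=\{\rho<\infty\}$, and let $0<c<1$. Then, uniformly in $n$,*
$$\mathbb Q\Big(\max_{s,t\le n}\mathbb P_{s,t}(S)\ge c\Big)\lesssim c^{-10}\eta .$$

*Proposition 4 implies Theorem C.* Let $\rho$ be a.s. finite on $\{(x,y)\in X\}$. Suppose $\mathsf P1_X(a)>c$ for some $a\in\Gamma_\Lambda(\zeta)$. Put $\delta_1=1-|a_1|$, and $\delta_j=1-|a_2|$ for $j\ge2$.

Let $s^*$ be the first time that $1-|z_s|\le\delta_1$. Let $t^*$ be the first time that all vertical coordinates are within $\delta_2$ of $\mathbb T$. By the rule defining the vertical walk, each coordinate of $\xi=(z_{s^*},w_{t^*})$ is an independent walk stopped on first coming within $\delta_j$ of $\mathbb T$. So $\xi_j$ has a rotation-invariant law, and $\delta_j/2\le1-|\xi_j|\le\delta_j$.

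The event $G=\{|\xi_j-\zeta_j|\le2\delta_j\text{ for all }j\}$ therefore has probability $\gtrsim\prod\delta_j$. On $G$, the Poisson kernel satisfies $P(\xi,\zeta)\gtrsim\prod\delta_j^{-1}$. Harnack's inequality also gives $\mathsf P1_X(\xi)\ge c'$ on $G$, where $c'=c/C(d,\Lambda)$.

Let $\Omega_n=\{\max_{s,t\le n}\mathbb P_{s,t}(S)\ge c'\}$. Optional stopping gives
$$\liminf_n\mathbb E\big[P((z_n,w_n),\zeta);\Omega_n\big]\ge\mathbb E[P(\xi,\zeta);G]\gtrsim1 .$$
The $\mu$-integral in $\zeta$ of the expectation on the left is $\mathbb Q(\Omega_n)$. Fatou's lemma and Proposition 4 finish the proof. ∎

From now on $\rho,S,\eta,c,n$ are fixed. A *family* is a random set $\mathcal R$ of nodes such that $\{(s,t)\in\mathcal R\}\in\mathcal F_{s,t}$. Write $[\mathcal R]$ for the event that $\mathcal R$ is nonempty.

Here is the plan. Consider a node at which $S$ has probability at least $c$. If it sees enough of the barrier where $|h|$ is comparable to its own value or larger, then (K), (M) and a covering lemma suffice. Otherwise, up to a summable error, it lies in a very unlikely part of the horizontal future of a node with much smaller $|h|$. Lemmas 6–8 control all such unlikely events using a single exceptional set.

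### 4.2. A covering lemma

**Lemma 5.** *Let $A_1,A_2$ be events depending only on $(\beta,y)$, and let $0<\varepsilon\le1$. Suppose $\mathbb P_{s,t}(A_i)\ge\varepsilon$ on a family $\mathcal R$ for $i=1,2$. Then there is a family $\mathcal C$, with at most one node for each $t$, such that:*

1. *$\mathbb P_{s,t}(A_i)\ge\varepsilon/6$ on $\mathcal C$ for $i=1,2$;*
2. *if $(s,t)\in\mathcal R$, then $\mathcal C$ contains a node $(s',t')$ with $t'\ge t$;*
3. *$\mathbb E\,\#\mathcal C\lesssim\varepsilon^{-2}\,\mathbb P[\mathcal R]$.*

*Proof.* Put $a_{-1}=\infty$. For $t=0,\dots,n$ let
$$s_t=\min\big(a_{t-1},\ \min\{s:(s,t)\in\mathcal R\}\big).$$
Suppose $s_t<\infty$, and either $t=n$ or $\mathbb P_{s_t,t}(A_i)<\varepsilon/2$ for some $i$. Then put $(s_t,t)$ in $\mathcal C$ and set $a_t=\infty$. Otherwise set $a_t=s_t$. By induction, the events $\{s_t=s\}$ and $\{a_t=s\}$ lie in $\mathcal F_{s,t}$. So $\mathcal C$ is a family, and property 2 is clear.

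A node of $\mathcal C$ either lies in $\mathcal R$ or has $s_t=a_{t-1}$. In the second case both probabilities were at least $\varepsilon/2$ at time $t-1$. They are Poisson integrals evaluated at $w_t$, so (H) gives property 1.

Put $Y_i=1_{A_i\cap[\mathcal R]}$ and $d^i_t=\mathbb E_{\infty,t+1}Y_i-\mathbb E_{\infty,t}Y_i$. Let $M^i$ be the $(\mathcal F_{\infty,t})_t$-martingale starting at $0$ with increments
$$\sum_s1_{\{a_t=s\}}\,\mathbb E_{s,\infty}d^i_t=\sum_s1_{\{a_t=s\}}\big(\mathbb E_{s,t+1}Y_i-\mathbb E_{s,t}Y_i\big).$$
Jensen's inequality gives $\|M^i_n\|_2^2\le\sum_t\|d_t^i\|_2^2\le\mathbb P[\mathcal R]$.

Let $(s,t)\in\mathcal C$ with $t<n$. Then $a_{t-1}=s\neq a_t$. At the preceding time $t_0$ at which $a$ changed value, we had $(s,t_0)\in\mathcal R$. Hence $\mathbb E_{s,t'}Y_i=\mathbb P_{s,t'}(A_i)$ for $t'\ge t_0$, and one of the $M^i$ drops by at least $\varepsilon/2$ between $t_0$ and $t$.

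The successive times at which $a$ changes are stopping times. By orthogonality of the increments between them, the expected number of such nodes is at most $8\varepsilon^{-2}\mathbb P[\mathcal R]$. Nodes with $t=n$ add at most $\mathbb P[\mathcal R]$. ∎

Suppose $|h_{s,t}|\le a$ on $\mathcal R$. By (K), Lemma 5 applies with $A_1=A_2=\{|h_\infty|<4a\}$ and $\varepsilon=\frac12$. By (K) again, $u_{s,t}\le|h_{s,t}|\le96a$ on $\mathcal C$. Therefore
$$|h_{s,t}|\le a\ \text{ on }\mathcal R\quad\Longrightarrow\quad\mathbb Q[\mathcal R]\lesssim a\,\mathbb P[\mathcal R].\tag{2}$$

### 4.3. Unlikely horizontal events

The $u$-mass of a very unlikely horizontal event hardly depends on the vertical variable. This is the essential use of pluriharmonicity.

**Lemma 6.** *There is an absolute $N_0$ such that the following holds for $N\ge N_0$. Start $\beta$ at any $z\in\mathbb D$ and the vertical walk at any $w_0$. Let $T$ be a stopping time up to which $\beta$ stays in a fixed compact subset of $\mathbb D$. Let $A\in\mathcal B_T$ satisfy $\mathbb P(A)\le e^{-N^2}$. Put*
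$$U=u(z,w_0),\qquad q(w)=\mathbb E[u(\beta_T,w);A],\qquad\omega_N=6\cdot2^{-N/2}.$$

(a) *For every $t$, we have $\mathbb E[q(w_t);\,q(w_t)>6U]\le18\,\omega_NU$.*

(b) *If $q(w_0)>U/2$, then $\mathbb P\big(u(z,y)<U/10\big)\le\omega_N$.*

*Proof.* Assume $p=\mathbb P(A)>0$, and divide $h$ by $U$ so that $U=1$. Put $g=h-i\operatorname{Im}h(z,w_0)$. Then $\operatorname{Re}g=u$ and $g(z,w_0)=1$.

By martingale representation, there is a complex martingale $Z_v=p+\int_0^v\xi\,d\beta$ with $\operatorname{Re}Z_v=\mathbb P(A\mid\mathcal B_v)\ge0$. Put
$$\psi=\Big(\frac{Z_T}{1+Z_T}\Big)^{1/N},\qquad\psi_0=\Big(\frac p{1+p}\Big)^{1/N}\le e^{-N}.$$
Then $|\psi|\le1$, $|\arg\psi|\le\pi/(2N)$, and $\operatorname{Re}\psi\ge\frac121_A$.

By Itô's formula, holomorphic functions of $(Z_v,\beta_v)$ are local martingales. Replacing $Z$ by $Z+\epsilon$ and letting $\epsilon\downarrow0$, we obtain $\mathbb E[\psi\,g(\beta_T,w)]=\psi_0\,g(z,w)$. Consequently
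$$\varphi(w):=\mathbb E[\bar\psi\,u(\beta_T,w)]=\Phi(w)+\tfrac12\psi_0\,\overline{g(z,w)},$$
where $\Phi(w)=\frac12\mathbb E[\bar\psi\,g(\beta_T,w)]$ is holomorphic. From the definition of $\varphi$,
$$|\arg\varphi|\le\frac\pi{2N},\qquad |\varphi|\le u(z,\cdot),\qquad q\le2\operatorname{Re}\varphi .$$

Let $\theta$ be the first $t$ with $|g(z,w_t)|>e^{N/2}$. By (K), $\mathbb P(\theta<\infty)\le2e^{-N/2}$. By (H), we have $|\varphi-\Phi|\le\frac32e^{-N/2}$ on every disc used for a step up to time $\theta$. So for large $N$, the holomorphic function $\Psi=\Phi+\frac1{100}$ satisfies $|\arg\Psi|\le2/N$ on these discs.

It follows that $\operatorname{Re}\Psi(w_{t\wedge\theta})^{\pm N/2}$ are positive martingales, bounded below by $(\cos1)\,|\Psi(w_{t\wedge\theta})|^{\pm N/2}$. By the maximal inequality, outside an event of probability $2e^{-N/2}+4\cdot2^{-N/2}\le\omega_N$ we have $\theta=\infty$ and
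$$\tfrac12|\Psi(w_0)|\le|\Psi(w_t)|\le2|\Psi(w_0)|\quad\text{for all }t.\tag{3}$$

Since $|\varphi(w_0)|\le1$, (3) gives $\operatorname{Re}\varphi(w_t)\le3$ for all $t$. So the positive martingale $\operatorname{Re}\varphi(w_t)$ exceeds $3$ with probability at most $\omega_N$. By (H), it is at most $9$ when it first does so. Optional stopping and $q\le2\operatorname{Re}\varphi$ give (a).

If $q(w_0)>\frac12$, then $|\Psi(w_0)|\ge\frac14$. Then (3) gives $u(z,w_t)\ge|\varphi(w_t)|\ge\frac1{10}$ for all $t$. Let $t\to\infty$ to get (b). ∎

### 4.4. The exceptional set

Put $\delta=c/48$ and
$$\tilde\rho=\min\{s:\mathbb P_{s,\infty}(S)\ge2\delta\}\le\rho.$$
Condition at time $\tilde\rho$. By (K), the event $S\cap\{|h_{\rho,\infty}|\le\frac\delta2|h_{\tilde\rho,\infty}|\}$ has probability at most $\delta$. The rest of $S$ has probability at least $\delta$. Hence
$$\mathbb E[u_{\tilde\rho,\infty};\tilde\rho<\infty]\le\mathbb E[|h_{\tilde\rho,\infty}|;\tilde\rho<\infty]\le2\delta^{-2}\eta .\tag{4}$$

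Let
$$G_{s,t}=\{\tilde\rho\le s,\ u_{s,\infty}\ge u_{s,t}/90\}\in\mathcal F_{s,\infty}.$$
Call the node $(s,t)$ *heavy* if $\mathbb P_{s,t}(G_{s,t})\ge\delta$.

**Lemma 7.** *There is an event $W$ with $\mathbb Q(W)\lesssim c^{-3}\eta$ such that, outside $W$, every heavy node satisfies $u_{s,n}>108\,u_{s,t}$.*

*Proof.* For $t=0,1,\dots,n$ define successively
$$\Pi_s^t=\mathbb E_{s,\infty}\sum_{t'<t}\gamma_{t'},$$
$$\kappa_t=\min\Big\{s<\min_{t'<t}\kappa_{t'}:\ (s,t)\text{ is heavy and }u_{s,t}>\Pi^t_s\Big\},\qquad \gamma_t=u_{\kappa_t,t}1_{\{\kappa_t<\infty\}},$$
with $\min\emptyset=\infty$. Define $\Pi^{n+1}_s$ by the same formula. By induction, $\Pi_s^t$ and $\{\kappa_t=s\}$ are $\mathcal F_{s,t}$-measurable. The finite values of $\kappa_t$ decrease strictly in $t$.

Call $t$ *good* if $\kappa_t<\infty$ and $G_{\kappa_t,t}$ occurs. Let $t^*$ be the last good $t$ and put $\kappa^*=\kappa_{t^*}$. If there is no good $t$, put $\kappa^*=\infty$. Thus $\kappa^*$ is the smallest $\kappa_t$ over good $t$. It follows that $\{\kappa^*=s,\,t^*=t\}\in\mathcal F_{s,\infty}$. Also $\kappa^*\ge\tilde\rho$.

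Put $\Sigma=\mathbb E\sum_t\gamma_t$. Use heaviness, and then condition at $\kappa^*$:
$$\begin{aligned}\delta\,\Sigma&\le\mathbb E\sum_{t\text{ good}}\gamma_t\le\mathbb E\Big[\sum_{t\le t^*}\gamma_t;\kappa^*<\infty\Big]=\mathbb E\big[\Pi^{t^*}_{\kappa^*}+\gamma_{t^*};\kappa^*<\infty\big]\\&\le2\,\mathbb E[\gamma_{t^*};\kappa^*<\infty]\le180\,\mathbb E[u_{\kappa^*,\infty};\kappa^*<\infty].\end{aligned}$$
Optional stopping and (4) give $\Sigma\lesssim c^{-3}\eta$.

Let $W_1$ be the event that some $\kappa_t$ is finite. Then $\mathbb Q(W_1)\le\Sigma$. Let $W_2$ be the event that $u_{s,n}\le108\,\Pi_s^{n+1}$ for some $s\le n$. Stopping at the first such $s$ gives $\mathbb Q(W_2)\le108\,\Sigma$.

Outside $W=W_1\cup W_2$, every heavy node satisfies $u_{s,t}\le\Pi^t_s\le\Pi_s^{n+1}<u_{s,n}/108$. ∎

**Lemma 8.** *Let $N\ge N_0$ be an integer with $\omega_N\le\delta$. Let $(s,t)$ be a node and let $E\in\mathcal F_{n,t}$. On the event where $\mathbb P_{s,t}(S)\ge c/12$ and $\mathbb P_{s,t}(E)\le e^{-N^3}$, we have*
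$$\mathbb E_{s,t}[u_{n,n};E\setminus W]\lesssim N2^{-N/2}\,u_{s,t}.$$

*Proof.* Condition on $\mathcal F_{s,t}$ throughout. Then $E$ depends only on $\beta$, which is independent of the remaining vertical walk. Since $c/12=4\delta$, the hypothesis on $S$ gives
$$\mathbb P_{s,t}(\tilde\rho\le s)\ge2\delta .\tag{5}$$

The martingale $\mathbb P(E\mid\mathcal B_v)$, $T_s\le v\le T_n$, is continuous. For $0\le r\le N$, let $\tau_r$ be the first time it equals $e^{-(N-r)N^2}$. Then $\tau_0\le\dots\le\tau_N$ and $E\subset\{\tau_N<\infty\}$. Given the past at a finite $\tau_r$, the event $\{\tau_{r+1}<\infty\}$ has probability at most $e^{-N^2}$.

For $r<N$, on $\{\tau_r<\infty\}$, put
$$U_r(w)=u(\beta_{\tau_r},w),\qquad q_r(w)=\mathbb E\big[u(z_n,w);\tau_{r+1}<\infty\mid\mathcal B_{\tau_r}\big].$$
By the strong Markov property, Lemma 6 applies to $q_r$, with starting point $(\beta_{\tau_r},w_t)$.

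Call step $r$ *$w$-slow* if $q_r(w)\le U_r(w)/2$. Let $L(w)$ be the event that $\tau_N<\infty$ and at least $N/2$ steps are $w$-slow. For fixed $w$, the sequence
$$u(\beta_{\tau_r},w)\,1_{\{\tau_r<\infty\}}\,2^{\#\{r'<r\,:\ r'\text{ is }w\text{-slow}\}}$$
is a supermartingale in $r$. Therefore $\mathbb E[u(z_n,w);L(w)]\le2^{-N/2}u(z_s,w)$. Averaging over the vertical walk gives
$$\mathbb E\big[u_{n,n};L(w_t)\cup L(w_n)\big]\le2\cdot2^{-N/2}u_{s,t}.$$

Let $D_r=\{\tau_{r+1}<\infty,\ q_r(w_n)>6U_r(w_t)\}$. By Lemma 6(a),
$$\mathbb E[u_{n,n};D_r]\le18\,\omega_N\,\mathbb E[U_r(w_t);\tau_r<\infty]\le18\,\omega_Nu_{s,t}.$$
It remains to show that on $E\setminus(W\cup\bigcup_rD_r)$ every step is $w_t$-slow or $w_n$-slow.

Suppose step $r$ is not $w_t$-slow. Choose $s'\ge s$ with $T_{s'}\le\tau_r<T_{s'+1}$. By Lemma 6(b) and (H), we have $u_{s',\infty}\ge u_{s',t}/90$ except on a set of vertical paths of probability at most $\omega_N\le\delta$. Together with (5), this shows that $(s',t)$ is heavy.

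Outside $W$, Lemma 7 and (H) now give $U_r(w_n)>12\,U_r(w_t)$. Outside $D_r$, it follows that $q_r(w_n)\le6U_r(w_t)<U_r(w_n)/2$. So step $r$ is $w_n$-slow. ∎

### 4.5. Proof of Proposition 4

For $i\ge0$ put
$$B_i=\{\rho<\infty,\ 2^i\le|h_{\rho,\infty}|<2^{i+1}\},\qquad S_i=\bigcup_{i'\le i}B_{i'},\qquad\eta_i=2^i\,\mathbb P(B_i).$$
Then $S=\bigcup B_i$ and $\sum\eta_i\le\eta$.

**Step 1: a Lebesgue estimate.** Let $Z\subset S_i$ satisfy $Z\cap\{\rho=s\}\in\mathcal F_{s,\infty}$ for all $s$. We claim that
$$|h_{s,t}|\ge a\ \text{ and }\ \mathbb P_{s,t}(Z)\ge\varepsilon\ \text{ on }\mathcal R\quad\Longrightarrow\quad a\,\mathbb P[\mathcal R]\lesssim\varepsilon^{-3}\,2^i\,\mathbb P(Z).\tag{6}$$
Put $Z'=Z\cap\{|h_\infty|>\varepsilon a/4\}$. By (K), $\mathbb P_{s,t}(Z')\ge\varepsilon/2$ on $\mathcal R$. By (K) at time $\rho$, we have $\mathbb P(Z')\lesssim2^i\,\mathbb P(Z)/(\varepsilon a)$. Now apply (M).

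**Step 2: sorting the nodes.** For $l\in\mathbb Z$ put $\varepsilon_l=c/(10(1+l^2))$, so that $\sum_l\varepsilon_l<c/3$. Put $l_0=C_0/c$. Choose the absolute constant $C_0$ so large that, for all $l>l_0$, the integer $N_l=\lfloor(l/8)^{1/3}\rfloor$ satisfies the hypotheses on $N$ in Lemma 8.

Let $\mathcal R_{i,l}$ be the family of nodes such that
$$2^{i+l}\le|h_{s,t}|<2^{i+l+1},\qquad\mathbb P_{s,t}(B_i)\ge\varepsilon_l,$$
and, if $l>l_0$, also $\mathbb P_{s,t}(S_i)\ge2c/3$.

Every node with $\mathbb P_{s,t}(S)\ge c$ lies in some $\mathcal R_{i,l}$. Indeed, suppose $2^j\le|h_{s,t}|<2^{j+1}$. Some $i$ satisfies $\mathbb P_{s,t}(B_i)\ge\varepsilon_{j-i}$. If no such $i$ has $j-i\le l_0$, take the largest one. The events $B_{i'}$ with $i'>i$ then have total conditional probability less than $c/3$.

By (2), together with (M) when $l<0$ and (6) when $l\ge0$,
$$\mathbb Q[\mathcal R_{i,l}]\lesssim2^l\varepsilon_l^{-2}\eta_i\quad(l<0),\qquad\mathbb Q[\mathcal R_{i,l}]\lesssim\varepsilon_l^{-3}\eta_i\quad(l\ge0).$$
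Summing over all $i$ and all $l\le l_0$ gives $\lesssim c^{-3}l_0^7\,\eta\lesssim c^{-10}\eta$.

**Step 3: moving to an earlier node.** Fix $i$ and $l>l_0$, and put $a=2^{i+l/2}$. Define the families
$$\mathcal A=\{|h_{s,t}|\ge a/3,\ \ \mathbb P_{s,t}(B_i)\ge\varepsilon_l/2\},$$
$$\mathcal A'=\mathcal A\cap\{|h_{s,t}|\le a,\ \ \mathbb P_{s,t}(S)\ge c/2\}.$$
By (6),
$$a\,\mathbb P[\mathcal A]\lesssim\varepsilon_l^{-3}\eta_i.\tag{7}$$

For $(s,t)\in\mathcal R_{i,l}$ and $s'\le s$, put $\pi(s')=\mathbb P_{s,t}(S_i\cap\{\rho\ge s'\})$. Let $\hat s$ be the largest $s'\le s$ such that
$$|h_{s',t}|\le a\quad\text{or}\quad\pi(s')\ge\varepsilon_l/2.$$
It exists because $\pi(0)\ge\varepsilon_l$. We claim that
$$(\hat s,t)\in\mathcal A\quad\text{and}\quad\mathbb P_{\hat s,t}(S)\ge c/2 .$$

This is clear if $\hat s=s$. Otherwise $|h_{\hat s+1,t}|>a$, so $|h_{\hat s,t}|\ge a/3$ by (H). Also $\pi(\hat s+1)<\varepsilon_l/2$. Hence, for $s'=\hat s$, the events $B_i\cap\{\rho\le s'\}$ and $S_i\cap\{\rho\le s'\}$ have $\mathbb P_{s,t}$-probability at least $\varepsilon_l/2$ and $c/2$, respectively. For each fixed $s'\le s$ these events lie in $\mathcal F_{s',\infty}$, so $\mathbb P_{s,t}$ and $\mathbb P_{s',t}$ agree on them. This proves the claim.

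Split $\mathcal R_{i,l}$ into the family $\mathcal R'$ where $\pi(\hat s)\ge\varepsilon_l/2$ and the remaining family $\mathcal R''$.

**Step 4: the family $\mathcal R'$.** Put
$$Z=S_i\cap\{\text{some }(s',t')\in\mathcal A\text{ has }s'\le\rho\}\subset[\mathcal A].$$
Then $Z\cap\{\rho=s\}\in\mathcal F_{s,\infty}$ for all $s$, and $\mathbb P_{s,t}(Z)\ge\varepsilon_l/2$ on $\mathcal R'$. By (2), (6) and (7),
$$\mathbb Q[\mathcal R']\lesssim\varepsilon_l^{-3}\,2^i\,\mathbb P[\mathcal A]\lesssim\varepsilon_l^{-6}\,2^{-l/2}\,\eta_i.\tag{8}$$

**Step 5: the family $\mathcal R''$.** For $(s,t)\in\mathcal R''$ we have $(\hat s,t)\in\mathcal A'$. Apply Lemma 5 to $\mathcal A'$, with the events $S$ and $\{|h_\infty|<4a\}$ and with $\varepsilon=c/2$. By (K) and (7), the resulting family $\mathcal C$ satisfies
$$\mathbb P_{s,t}(S)\ge c/12\ \text{ and }\ u_{s,t}\le96a/c\ \text{ on }\mathcal C,\qquad a\,\mathbb E\,\#\mathcal C\lesssim c^{-2}\varepsilon_l^{-3}\eta_i .$$

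On $[\mathcal R'']$, let $t_1$ be the least second index of a node of $\mathcal R''$. Let $t_2$ be the least $t\ge t_1$ that is the second index of a node of $\mathcal C$. It exists by property 2 of Lemma 5. The events
$$E_{s,t}=\{t_2=t,\ (s,t)\in\mathcal C\}\in\mathcal F_{n,t}$$
partition $[\mathcal R'']$. Put $p_{s,t}=\mathbb P_{s,t}(E_{s,t})$. By (6),
$$\mathbb E\sum_{s,t}p_{s,t}=\mathbb P[\mathcal R'']\lesssim2^{-i-l}\varepsilon_l^{-3}\eta_i .$$
So the nodes of $\mathcal C$ with $p_{s,t}>2^{-l/4}$ carry total $\mathbb Q$-mass at most
$$\frac{96a}c\,2^{l/4}\,\mathbb P[\mathcal R'']\lesssim c^{-1}\varepsilon_l^{-3}\,2^{-l/4}\,\eta_i.\tag{9}$$

At the other nodes of $\mathcal C$ we have $p_{s,t}\le2^{-l/4}\le e^{-N_l^3}$, so Lemma 8 applies to $E_{s,t}$. Their contribution to $\mathbb Q([\mathcal R'']\setminus W)$ is
$$\lesssim N_l2^{-N_l/2}\,\frac ac\,\mathbb E\,\#\mathcal C\lesssim c^{-3}\varepsilon_l^{-3}\,N_l2^{-N_l/2}\,\eta_i.\tag{10}$$

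**Step 6: summation.** The bounds (8), (9) and (10), summed over $i$ and $l>l_0$, total $\lesssim c^{-6}\eta$. The event $W$ does not depend on $i$ or $l$, and $\mathbb Q(W)\lesssim c^{-3}\eta$. Together with Step 2, this proves Proposition 4, and hence Theorems C and A. ∎

## 5. Proof of Theorem B

Take $\alpha=1$ and $j=1$. The operator $U_1$ is unitarily equivalent to multiplication by $\zeta_1$ on $H^2(\sigma)$. So it is unitary exactly when $\bar\zeta_1\in H^2(\sigma)$.

*Suppose $\sigma^{(1)}\ll m$.* We use a formula for $\bar\zeta_1$ whose rational case appears in [ABBCS] and [Ca]. Put $\phi_0(w)=\phi(0,w)$. Its radial limits exist and differ from $1$ almost everywhere for $m$, and hence for $\sigma$. By bounded convergence, multiplication by $\phi_0$ preserves $H^2(\sigma)$.

The function $F=(\phi-\phi_0)/z_1$ belongs to $K_\phi$, since $\langle F,\phi g\rangle=\langle\phi,z_1\phi g\rangle=0$ for all $g\in H^2$. We showed in Section 3 that $\phi\to1$ at $\sigma$-a.e. point. So Theorem A gives $JF=\bar\zeta_1(1-\phi_0)$. Hence
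$$\bar\zeta_1\,\frac{1-\phi_0}{1-r\phi_0}\in H^2(\sigma)\qquad(0<r<1).$$
These functions are bounded by $2$ and tend to $\bar\zeta_1$ as $r\to1$. Thus $\bar\zeta_1\in H^2(\sigma)$.

*Suppose instead that $m(E)=0<\sigma^{(1)}(E)$ for some Borel set $E$.* The Fourier coefficients of $\sigma$ vanish outside $\mathbb Z_+^d\cup(-\mathbb Z_+^d)$. So for $k\ge1$, the image of $\zeta_1^k\sigma$ on $\mathbb T^{d-1}$ has spectrum in $-\mathbb Z_+^{d-1}$. Its Poisson integral is the conjugate of an $H^1$ function, so this image is absolutely continuous and vanishes on $E$.

It follows that $\bar\zeta_11_{\mathbb T\times E}$ is orthogonal to all holomorphic monomials. It is not orthogonal to $\bar\zeta_1$. Hence $\bar\zeta_1\notin H^2(\sigma)$.

All the $U_j$ are unitary exactly when $H^2(\sigma)$ is invariant under every $\bar\zeta_j$. This is equivalent to $H^2(\sigma)=L^2(\sigma)$, that is, to $J$ being unitary. In that case $(U_1,\dots,U_d)$ is unitarily equivalent to the tuple of coordinate multiplications on $L^2(\sigma)$. The Taylor spectrum of a commuting normal tuple is the support of its joint spectral measure, which here is $\operatorname{supp}\sigma$.

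It remains to identify this support. Since $\phi\to1$ at $\sigma$-a.e. point, $\operatorname{supp}\sigma$ lies in the closure of the radial level set.

Conversely, $\sigma=\int\sigma_\xi\,dm(\xi)$, where $\sigma_\xi$ is the Clark measure of $\lambda\mapsto\phi(\lambda\xi)$, placed on the circle $\mathbb T\xi$ [D]. These measures depend weak-* continuously on $\xi$. So every $\sigma_\xi$ vanishes off $\operatorname{supp}\sigma$. If $\xi\notin\operatorname{supp}\sigma$, then $h(\lambda\xi)$ continues analytically across $\lambda=1$, and therefore $\phi(r\xi)\not\to1$. ∎

## References

[ABBCS] J. T. Anderson, L. Bergqvist, K. Bickel, J. A. Cima, A. A. Sola, *Clark measures for rational inner functions II: general bidegrees and higher dimensions*, arXiv:2303.11248.

[ABLS] P. Arora, K. Bickel, C. Liaw, A. Sola, *Pairs of Clark unitary operators on the bidisk and their Taylor joint spectra*, J. Funct. Anal. 291 (2026), 111562; arXiv:2511.05306.

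[AD] A. B. Aleksandrov, E. Doubtsov, *Dominant sets for model spaces in several variables*, arXiv:2305.11025.

[BCS] K. Bickel, J. A. Cima, A. A. Sola, *Clark measures for rational inner functions*, arXiv:2101.00508.

[BSV] J. A. Ball, C. Sadosky, V. Vinnikov, *Scattering systems with several evolutions and multidimensional input/state/output systems*, Integral Equations Operator Theory 52 (2005).

[Ca] M. Calzi, *Clark measures associated with rational inner functions on bounded symmetric domains*, arXiv:2410.20985.

[CF] A. Córdoba, R. Fefferman, *A geometric proof of the strong maximal theorem*, Ann. of Math. 102 (1975).

[Cl] D. N. Clark, *One dimensional perturbations of restricted shifts*, J. Analyse Math. 25 (1972).

[D] E. Doubtsov, *Clark measures on the torus*, arXiv:1909.01944.

[JL] V. Jakšić, Y. Last, *A new proof of Poltoratskii's theorem*, J. Funct. Anal. 215 (2004).

[P1] A. Poltoratski, *Boundary behavior of pseudocontinuable functions*, Algebra i Analiz 5 (1993).

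[P2] A. Poltoratski, *Maximal properties of the normalized Cauchy transform*, J. Amer. Math. Soc. 16 (2003), 1–17.

[V] N. Th. Varopoulos, *The Helson–Szegő theorem and $A_p$-functions for Brownian motion and several variables*, J. Funct. Anal. 39 (1980).
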